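\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\An}{An}
\DeclareMathOperator{\Pa}{Pa}
\DeclareMathOperator{\pa}{pa}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}

\title{A short proof of the causal identification formula for\\
maximally oriented partially directed acyclic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the causal identification formula of
\citet{perkovic2020} for maximally oriented partially directed acyclic graphs
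(MPDAGs). The proof covers every MPDAG and arbitrary sets of treatments and
responses. It uses neither the do-calculus nor d-separation. Instead, one
local property of the graph lets us integrate the truncated factorization
directly. We also give a short proof that the graphical condition in the
formula is necessary for identification.
\end{abstract}

\section{INTRODUCTION}

When a causal directed acyclic graph (DAG) is known and has no latent
variables, the g-formula gives the effect of any intervention
\citep{robins1986,pearl2009}. Data and background knowledge usually leave
several DAGs possible, and these are summarized by a maximally oriented
partially directed acyclic graph (MPDAG, \citealp{meek1995}).
\citet{perkovic2020} determined which effects are identified by an MPDAG and
extended the g-formula to all of them. Her formula has one factor for each
group of ancestors of the response that are connected by undirected edges.

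The original proof obtains each factor from the three rules of the
do-calculus. Each rule requires a d-separation, which is established by a case
analysis of a shortest d-connecting path. \citet{laplante2025} use the same
rules to extend the formula to conditional effects. The closest work to ours
is that of \citet{teh2025} and \citet{guo2022}. \citet{teh2025} recover the
formula by direct marginalization, but only for MPDAGs without partially
directed cycles. \citet{guo2022} describe the parents of the groups in a
general MPDAG and derive a block-recursive form for linear models, while
quoting the nonparametric formula.

In this paper, we prove the formula (Theorem~\ref{thm:id}) for all MPDAGs by
direct marginalization. The idea is that the head of a directed edge can be
slid along an undirected path (Lemma~\ref{lem:slide}). It follows that, in any
represented DAG, a proper causal path from a treatment to a response leaves
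the undirected component of that treatment at its first step
(Lemma~\ref{lem:leave}). Each factor of the formula then comes from one
integral that is the same before and after the intervention.

The proof of the formula is contained in Sections~\ref{sec:order}
and~\ref{sec:proof}, and it quotes no earlier result.
Section~\ref{sec:compare} compares it with earlier proofs. The converse is
proved in the Appendix.

\section{PRELIMINARIES}

We follow the notation of \citet{perkovic2020}. Capital letters stand for
nodes and their random variables, and bold letters for sets of them.

\textbf{Graphs And Paths.} A graph on a finite node set $\mb V$ has at most
one edge between two nodes, either directed ($\to$) or undirected ($-$). Nodes
joined by an undirected edge are \emph{siblings}. A \emph{path}
$\langle V_0,\dots,V_n\rangle$ consists of distinct nodes, with consecutive
nodes adjacent. It is \emph{causal} if $V_0\to\dots\to V_n$, and
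\emph{undirected} if $V_0-\dots-V_n$. It is \emph{possibly causal} if the
graph has no edge $V_j\to V_i$ with $i<j$, whether or not $i$ and $j$ are
consecutive. A path from $\mb X$ to $\mb Y$ is \emph{proper} if $V_0$ is its
only node in $\mb X$.

\textbf{Parents And Ancestors.} The set $\Pa(\mb S,\G)$ consists of the nodes
\emph{outside} $\mb S$ with a directed edge into $\mb S$ in $\G$. The set
$\An(\mb S,\G)$ consists of $\mb S$ and the nodes with a causal path to
$\mb S$. The subgraph induced by $\mb S$ is $\G_{\mb S}$. A set $\mb W$ is
\emph{ancestral} in a DAG $\D$ if $\Pa(\mb W,\D)=\emptyset$.

\textbf{MPDAGs.} An \emph{unshielded collider} is a triple $T\to V\gets W$
with $T$ and $W$ nonadjacent. We write $[\G]$ for the set of DAGs that have
the adjacencies and unshielded colliders of $\G$ and contain its directed
edges. An \emph{MPDAG} is a graph $\G$ with $[\G]\neq\emptyset$ to which none
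of the four orientation rules of \citet{meek1995} applies. The first two rules
say that an edge $T\to V$ followed by $V-W$ cannot have $T$ and $W$
nonadjacent, and cannot have $W\to T$. In other words,
\begin{equation}
\text{if } T\to V-W \text{ is in } \G, \text{ then } T\to W \text{ or } T-W
\text{ is in } \G. \tag{R}\label{R}
\end{equation}

\textbf{Buckets.} A \emph{bucket} of $\G$ is a connected component of the
graph on $\mb V$ formed by the undirected edges of $\G$. Edges between
different buckets are directed. Edges inside a bucket may be of either kind.

\textbf{Densities.} Densities are taken with respect to a product of
$\sigma$-finite measures. A density $f$ is \emph{consistent} with a DAG $\D$
if $f(\mb v)=\prod_{V\in\mb V}f(v\mid\pa(v,\D))$. The \emph{interventional
density} $f_{\mb x}=f(\cdot\mid do(\mb x))$ on $\mb V\setminus\mb X$ is
obtained by deleting the factors of the nodes in $\mb X$ and substituting
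$\mb x$ in the others. If $\mb W$ is ancestral in $\D$, we can integrate out
the remaining variables in reverse topological order, which gives
\begin{equation}
f(\mb w)=\prod_{V\in\mb W}f(v\mid\pa(v,\D)),\qquad
f_{\mb x}(\mb w\setminus\mb x)=\prod_{V\in\mb W\setminus\mb X}
f(v\mid\pa(v,\D)).
\label{eq:anc}
\end{equation}
Here $\mb w\setminus\mb x$ is a value of $\mb W\setminus\mb X$. In every
identity for $f_{\mb x}$, the variables in $\mb X$ are set to $\mb x$.

For positive $f$, conditional densities are unique up to null sets, and
identities between them are read accordingly, as for the g-formula itself. Our
proof does not use positivity. For any $f$, it gives the formula for every
$\mb x$, with versions of the conditional densities that do not depend on
$\mb x$.

\section{RESULTS}

Throughout, $\mb X$ and $\mb Y$ are disjoint node sets in an MPDAG $\G$. The
causal effect of $\mb X$ on $\mb Y$ is \emph{identifiable} in $\G$ if any two
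DAGs in $[\G]$ give the same $f(\mb y\mid do(\mb x))$, for every $f$
consistent with both. Following \citet{perkovic2017}, we call $\G$
\emph{amenable} relative to $(\mb X,\mb Y)$ if no proper possibly causal path
from $\mb X$ to $\mb Y$ in $\G$ starts with an undirected edge.

\subsection{NECESSITY OF AMENABILITY}

\begin{proposition}[\citealp{perkovic2020}, Proposition 3.2]\label{prop:nec}
If $\G$ is not amenable relative to $(\mb X,\mb Y)$, then the causal effect of
$\mb X$ on $\mb Y$ is not identifiable in $\G$.
\end{proposition}

The Appendix gives a short proof. The proposition is not used in the proof of
the formula.

\subsection{ORDERING THE BUCKETS}\label{sec:order}

Our only graphical tool is the repeated use of \eqref{R}.

\begin{lemma}[\textbf{Sliding}]\label{lem:slide}
Let $T\to V_0$ and the path $V_0-\dots-V_m$ be in $\G$. If none of
$V_1,\dots,V_m$ is a sibling of $T$, then $T\to V_i$ is in $\G$ for all $i$.
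\end{lemma}

\begin{proof}
Apply \eqref{R} to $T\to V_{i-1}-V_i$ for $i=1,\dots,m$ in turn.
\end{proof}

The following consequences are known (\citealp{perkovic2020}, Appendix C;
\citealp{guo2022}, Corollary 4), and the first is proved there by this kind of
iteration.

\begin{corollary}\label{cor:bucket}
\textup{(i)} If a node outside a bucket is a parent of one node of the bucket,
then it is a parent of all of them. \textup{(ii)} The buckets can be ordered
so that every edge between two buckets points to the later one.
\end{corollary}

\begin{proof}
A node outside a bucket has no sibling in it, so Lemma~\ref{lem:slide} gives
(i). For (ii), take a topological order of a DAG in $[\G]$ and sort the
buckets by their first nodes. By (i), a node with an edge into another bucket
precedes the first node of that bucket.
\end{proof}

An order as in (ii) is a \emph{partial causal ordering}. The algorithm
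$\mathtt{PCO}(\mb A,\G)$ of \citet{perkovic2020} builds one from last bucket
to first, and returns the nonempty intersections of the buckets with a given
set $\mb A$, in that order. Our proof applies to every partial causal
ordering, and so to every output of the algorithm.

\subsection{THE IDENTIFICATION FORMULA}

\begin{theorem}[\textbf{Causal identification formula};
\citealp{perkovic2020}, Theorem 3.6]\label{thm:id}
Suppose that $\G$ is amenable relative to $(\mb X,\mb Y)$. Let
$\mb A=\An(\mb Y,\G_{\mb V\setminus\mb X})$,
$(\mb B_1,\dots,\mb B_k)=\mathtt{PCO}(\mb A,\G)$ and
$\mb B=\mb A\setminus\mb Y$. Then for every $\D\in[\G]$ and every density $f$
consistent with $\D$,
\begin{equation}
f(\mb y\mid do(\mb x))=\int\prod_{i=1}^k
f(\mb b_i\mid\pa(\mb b_i,\G))\,d\mb b,
\label{eq:id}
\end{equation}
where parents that belong to $\mb X$ take their values from $\mb x$.
\end{theorem}

The right-hand side does not depend on $\D$. Together with
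Proposition~\ref{prop:nec}, this shows that the effect is identifiable exactly
when $\G$ is amenable.

\subsection{EXAMPLE}

The difficulty in Theorem~\ref{thm:id} is that a bucket can contain both a
treatment and a node of $\mb A$.

\begin{example}[\citealp{perkovic2020}, Example 3.8]\label{ex}
Let $\G$ have the edges $X-V_1$, $V_1-Y_1$, $Y_1\to X$, $X\to Y_2$ and
$Y_1\to Y_2$. Take $\mb X=\{X\}$ and $\mb Y=\{Y_1,Y_2\}$. The graph is
amenable, since the edge $Y_1\to X$ prevents any path that begins $X-V_1-Y_1$
from being possibly causal. The buckets are $\{X,V_1,Y_1\}$ and $\{Y_2\}$, and
\eqref{eq:id} gives $f(y_1)f(y_2\mid x,y_1)$.

The first bucket contains the treatment, so the intervention deletes one of
its factors. This does not affect $Y_1$. In each DAG in $[\G]$, the ancestors
of $Y_1$ are $\{Y_1\}$ or $\{V_1,Y_1\}$, and all of their factors are kept.
Lemma~\ref{lem:leave} shows that the same happens in every amenable graph.
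\end{example}

\subsection{PROOF OF THEOREM \ref{thm:id}}\label{sec:proof}

\begin{lemma}\label{lem:leave}
Let $\G$ be amenable relative to $(\mb X,\mb Y)$ and let $\D\in[\G]$. Then no
proper causal path from $\mb X$ to $\mb Y$ in $\D$ has its first two nodes in
the same bucket of $\G$.
\end{lemma}

\begin{proof}
Suppose otherwise. Let $q=\langle X,V,\dots,Y\rangle$ be a shortest such path,
possibly with $V=Y$, and let $\mb C$ be the bucket containing $X$ and $V$.
Call the nodes after $V$ on $q$ \emph{late}. A late node adjacent to $X$ is a
child of $X$ in $\D$, by acyclicity, and so gives a shortcut of $q$. Hence
\begin{equation}
\text{no late node in $\mb C$ is adjacent to $X$.}\label{eq:late}
\end{equation}

Let $p=\langle X=W_0,\dots,W_m=V\rangle$ be a shortest undirected path from
$X$ to $V$ in $\G$. Nonconsecutive nodes of $p$ are not siblings. So if
$m\ge2$, the edge $X\to V$ of $\D$ is also directed in $\G$, and sliding it
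back along $p$ (Lemma~\ref{lem:slide}) gives
\begin{equation}
X\to W_l \text{ in } \G \quad\text{for } 2\le l\le m.\label{eq:fan}
\end{equation}
Thus $W_1,\dots,W_m$ lie in $\mb C$ and are adjacent to $X$. By
\eqref{eq:late} none of them is late, so $p$ followed by the late nodes is a
path $r$.

We check that no edge of $\G$ points from a node of $r$ to an earlier one.
Such an edge cannot join two nodes of $q$, because $\D$ is acyclic. Two cases
remain.
\begin{enumerate}
\item $W_j\to W_i$ with $i<j$. Then $j\ge i+2$. Sliding this edge back along
$p$ gives $W_j\to X$, contrary to \eqref{eq:fan}.
\item $Z\to W_i$ with $Z$ late and $0<i<m$. The node $Z$ is not a sibling of
any $W_l$ with $l\ge2$: otherwise $Z\in\mb C$, and \eqref{R} applied to
$X\to W_l-Z$ contradicts \eqref{eq:late}. So the edge slides forward along $p$
to give $Z\to V$, contrary to the acyclicity of $\D$.
\end{enumerate}
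Hence $r$ is possibly causal. Since $q$ is proper, the last node of $r$ in
$\mb X$ is one of $W_0,\dots,W_{m-1}$. From that node on, $r$ is a proper
possibly causal path to $Y$ that starts with an undirected edge. This
contradicts amenability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:id}]
Fix $i$. Let $\mb C$ be the bucket containing $\mb B_i$, let $\mb U$ be the
union of the buckets before $\mb C$, and put
\[
\mb P=\Pa(\mb B_i,\G),\qquad
\mb S=\mb C\cap\An(\mb Y,\D_{\mb V\setminus\mb X}).
\]
Then $\mb S\cap\mb X=\emptyset$ and $\mb S\cap\mb A=\mb B_i$. We claim that
\begin{equation}
\Pa(\mb S,\D)=\mb P\subseteq\mb U\cap(\mb A\cup\mb X).\label{eq:pa}
\end{equation}
A node of $\Pa(\mb S,\D)$ cannot lie in $\mb C\cap\mb X$, by
Lemma~\ref{lem:leave}. It cannot lie in $\mb C\setminus\mb X$ either, since it
would then belong to $\mb S$. So it is outside $\mb C$, its edge into $\mb S$
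is directed in $\G$, and it lies in $\mb P\cap\mb U$ by
Corollary~\ref{cor:bucket}. Conversely, a node of $\mb P$ lies in
$(\mb A\cup\mb X)\setminus\mb B_i$, by the definition of $\mb A$. It is
therefore outside $\mb S$, and so in $\Pa(\mb S,\D)$. This proves
\eqref{eq:pa}.

By \eqref{eq:pa}, the function
\[
h=\int\prod_{V\in\mb S}f(v\mid\pa(v,\D))\,d(\mb s\setminus\mb b_i)
\]
depends only on $\mb b_i$ and $\mb p$. The set $\mb U$ is ancestral in $\D$ by
the ordering of the buckets, and so is $\mb U\cup\mb S$ by \eqref{eq:pa}.
Apply \eqref{eq:anc} to these two sets and integrate out
$\mb S\setminus\mb B_i$. Since $\mb S$ contains no treatment, the same $h$
appears with and without the intervention:
\[
f(\mb u,\mb b_i)=f(\mb u)\,h(\mb b_i,\mb p),\qquad
f_{\mb x}(\mb u\setminus\mb x,\mb b_i)
=f_{\mb x}(\mb u\setminus\mb x)\,h(\mb b_i,\mb p).
\]
Integrating the first identity over $\mb U\setminus\mb P$ shows that
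$h(\mb b_i,\mb p)=f(\mb b_i\mid\mb p)$. Integrate the second over
$\mb U\setminus(\mb A\cup\mb X)$, which is disjoint from $\mb P$ by
\eqref{eq:pa}. As $\mb U\cap\mb A=\mb B_1\cup\dots\cup\mb B_{i-1}$, we obtain
\[
f_{\mb x}(\mb b_1,\dots,\mb b_i)
=f_{\mb x}(\mb b_1,\dots,\mb b_{i-1})\,f(\mb b_i\mid\pa(\mb b_i,\G)),
\]
where the first factor on the right is $1$ if $i=1$. Hence
$f_{\mb x}(\mb a)=\prod_{i=1}^k f(\mb b_i\mid\pa(\mb b_i,\G))$, and
integrating out $\mb B$ gives \eqref{eq:id}.
\end{proof}

\section{COMPARISON TO EARLIER PROOFS}\label{sec:compare}

The proof of \citet{perkovic2020} rests on her Lemma D.1, which verifies three
d-separations in three modified DAGs. Each verification follows how colliders
change when a path is shortened. The proof also uses lemmas on unshielded
subsequences and on concatenating paths, and the latter relies on the
completeness of Meek's rules. Here the single identity \eqref{eq:pa} replaces
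the three d-separations, and none of these auxiliary results is needed.

Lemma~\ref{lem:leave} also avoids a problem in that argument. The proof of
Lemma D.1(iii) states that a bucket containing some $\mb B_i$ is disjoint from
$\mb X$. Example~\ref{ex} shows that this can fail. Lemma~\ref{lem:leave} is a
weaker statement that always holds, and it is enough for the formula.

\citet[Proposition A.6]{teh2025} integrate the chain graph factorization of
\citet{frydenberg1990} one component at a time. Our last step is in the same
spirit, and marginalizing over ancestral sets is a standard device in
identification \citep[see e.g.][]{tian2002}. Their argument uses the fact that
no component meets both $\mb X$ and $\mb A$. This holds in their setting,
where there are no partially directed cycles, but not in Example~\ref{ex}.

\citet[Lemma 5]{guo2022} show that, under amenability, $\mb B_i$ has the same
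parents in $\G$ as its whole bucket. This is the counterpart in $\G$ of
Lemma~\ref{lem:leave} and \eqref{eq:pa}. Our versions concern the ancestors of
$\mb Y$ in an arbitrary $\D\in[\G]$, which is what allows the truncated
factorization of $\D$ to be integrated directly.

\section{DISCUSSION}

We proved the causal identification formula for all MPDAGs from property
\eqref{R} and the definition of an interventional density. The proof never
uses Meek's third and fourth rules, nor that $\D$ and $\G$ have the same
unshielded colliders. Formula \eqref{eq:id} therefore holds for any amenable
graph $\G$ that satisfies \eqref{R}, and any DAG $\D$ obtained by orienting
its undirected edges. Maximal orientation is used only for the converse.

We have not treated conditional effects. It would be of interest to know
whether the formula of \citet{laplante2025} has an equally direct proof.

\appendix

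\section{PROOF OF PROPOSITION \ref{prop:nec}}

We use two classical results.
\begin{itemize}
\item[(a)] Each undirected edge of an MPDAG $\G$ takes both orientations among
the DAGs in $[\G]$ \citep{meek1995}.
\item[(b)] DAGs with the same adjacencies and unshielded colliders have the
same consistent densities \citep{verma1990,lauritzen1990}.
\end{itemize}
As in \citet{perkovic2020} and \citet{fang2022}, we use a Gaussian density
whose dependence is confined to one path. Those proofs first arrange the
orientation of a whole path, whereas we prescribe only its first edge.

\begin{proof}
Let $q=\langle V_0,\dots,V_n\rangle$ be a shortest proper possibly causal path
from $\mb X$ to $\mb Y$ that starts with an undirected edge. By minimality,
$V_{j-1}$ and $V_{j+1}$ are nonadjacent for $2\le j<n$, and $V_1$ is the only
sibling of $V_0$ on $q$. By (a), there are $\D^1,\D^2\in[\G]$ with
$V_0\to V_1$ in $\D^1$ and $V_0\gets V_1$ in $\D^2$.

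In $\D^2$, no node $V_j$ has both of its edges on $q$ pointing into it. This
is clear for $j=1$. For $j\ge2$ the collider would be unshielded, and so
present in $\G$, although $q$ is possibly causal. Thus in $\D^2$ the path has
the form $V_0\gets\dots\gets V_t\to\dots\to V_n$ with $1\le t\le n$.

Define $f$ as follows. The node $V_t$ and the nodes off $q$ are independent
standard normal variables. Every other node of $q$ equals half of its parent
on this path plus independent $N(0,3/4)$ noise. All variances are $1$, and
$\operatorname{Cov}(V_0,V_n)=2^{-n}$. The density $f$ is consistent with
$\D^2$, and hence with $\D^1$ by (b).

Under $\D^2$, no factor of a node outside $\mb X$ depends on $\mb x$, so
$E[V_n\mid do(\mb x)]=0$. Under $\D^1$, the node $V_0$ has no parent on $q$,
and the other nodes of $\mb X$ are off $q$. So each node of $\mb X$ is
independent of its parents, and the deleted factors multiply to $f(\mb x)$.
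Hence $f_{\mb x}=f(\cdot\mid\mb x)$, and $E[V_n\mid do(\mb x)]=2^{-n}v_0$. The
two DAGs disagree whenever $v_0\ne0$.
\end{proof}

\end{document}
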